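# Di-photon Higgs signals at the LHC in the NMSSM: a sharp More-to-gain theorem for a heavy second doublet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NMSSM has five neutral Higgs bosons. In a random scan made before the Higgs discovery, Moretti and Munir found that up to three of them can have di-photon rates of 10 fb or more at the LHC. We determine the maximal number analytically for a charged Higgs mass above 600 GeV. For arbitrary mixing, with or without a $Z_3$ symmetry, the two heaviest neutral states stay below 0.4 fb, so a fourth signal is impossible. Once $Z_3$-breaking terms are allowed, three signals can coexist with a 125 GeV boson whose couplings are within 1% of the Standard Model, a charged Higgs boson at 900 GeV and an absolutely stable Higgs vacuum. One example has rates of 27, 120 and 12 fb, but needs higgsinos that LHC searches now exclude. Another, with 210 GeV higgsinos, has rates of 17, 120 and 2 fb.

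## 1 Introduction

The higgsino mass $\mu$ of the Minimal Supersymmetric Standard Model (MSSM) must lie near the weak scale, although no symmetry of the model puts it there. The Next-to-Minimal model (NMSSM) generates it from the vacuum expectation value of a singlet, $\mu=\lambda\langle S\rangle$. Its general renormalisable superpotential is [1]

$$W=W_{\rm Yukawa}+\lambda\hat S\,\hat H_u\!\cdot\!\hat H_d+\xi\hat S+\tfrac12\mu'\hat S^2+\tfrac13\kappa\hat S^3 .\tag{1}$$

The $Z_3$-invariant model omits $\xi$, $\mu'$ and the associated soft terms. We treat both versions and assume CP conservation.

The coupling $\lambda$ affects di-photon signals in two ways. It mixes the singlet with the doublets, which allows singlet-like states to be produced in gluon fusion. It also couples the singlet to photons through a higgsino loop, and this coupling does not vanish with the mixing. We show that the second effect lets two nearly pure singlets produce sizeable peaks while the 125 GeV boson stays almost unchanged.

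## 2 Higgs Phenomenology in the NMSSM

The soft terms of the Higgs sector are

$$m_u^2|H_u|^2+m_d^2|H_d|^2+m_S^2|S|^2+\left[(\lambda A_\lambda S+m_3^2)H_u\!\cdot\!H_d+\xi_SS+\tfrac12m_S'^2S^2+\tfrac13\kappa A_\kappa S^3+{\rm h.c.}\right].$$

We include the leading top–stop correction as a term $\delta|H_u|^4$. Let $v=174$ GeV, $s=\sin\beta$, $c=\cos\beta$, and

$$\Delta=4\delta v^2s^2,\quad r=\frac{\lambda v}{\mu},\quad \Lambda=A_\lambda+\mu'+2\kappa\langle S\rangle,\quad \Lambda_P=A_\lambda-\mu'-2\kappa\langle S\rangle .$$

In the basis $(H_u,H_d,S)$, the CP-even squared-mass matrix has a singlet entry $\mathcal M_{SS}$ and the entries [1]

$$\begin{aligned}
\mathcal M_{uu}&=M_A^2c^2+m_Z^2s^2+\Delta,&\mathcal M_{uS}&=\lambda v(2\mu s-\Lambda c),\\
\mathcal M_{dd}&=M_A^2s^2+m_Z^2c^2,&\mathcal M_{dS}&=\lambda v(2\mu c-\Lambda s),\\
\mathcal M_{ud}&=-(M_A^2+m_Z^2-2\lambda^2v^2)sc .
\end{aligned}\tag{2}$$

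The CP-odd matrix and the charged Higgs mass are

$$\begin{pmatrix}M_A^2&\lambda v\Lambda_P\\ \lambda v\Lambda_P&\mathcal P_{SS}\end{pmatrix},\qquad m_{H^\pm}^2=M^2+m_W^2,\qquad M^2\equiv M_A^2-\lambda^2v^2 .\tag{3}$$

The eigenstates, ordered by mass, are $h_{1,2,3}$ and $a_{1,2}$. In the general model $M_A^2$, $\Lambda$, $\Lambda_P$, $\mathcal M_{SS}$ and $\mathcal P_{SS}$ are independent. They fix $m_3^2$, $A_\lambda$, $\mu'$, $m_S^2$ and $m_S'^2$, while stationarity fixes $m_u^2$, $m_d^2$ and $\xi_S$.

Moretti and Munir [2] proposed a "More-to-gain theorem", meaning that the NMSSM can show more Higgs signals than the MSSM. Among about 1.3 million points of the $Z_3$ model that passed the LEP constraints, five had three di-photon rates of 10 fb or more. None had a visible $h_3$ or $a_2$. A scan cannot show that three is the maximum. Nor could that scan use the measured couplings of the 125 GeV boson [3] or the $b\to s\gamma$ bound on $m_{H^\pm}$, which is 570–800 GeV for type-II Yukawa couplings [4].

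Later work has mostly considered one additional peak at a time. A light scalar gains di-photon rate when its bottom coupling is suppressed [5]. This mechanism, with or without higgsino loops, has been applied to the excess at 95.4 GeV [6–9], whose combined signal strength is $0.24^{+0.09}_{-0.08}$ [10]. These studies also address a LEP excess, and they use appreciable mixing with the 125 GeV boson. The benchmarks of [7] reach di-photon strengths of 0.08–0.17 with LEP strengths of 0.012–0.027, and the central solution of [8] has a reduced $ZZ$ coupling near 0.35.

For a pseudoscalar, the higgsino loop was exploited in [11], at masses near 125 GeV and in neutralino cascades. It is also familiar that a resonance rate is set by its photon width when its production channel makes up a fixed share of the total width [12]. We use all these ideas. We know of no earlier bound on the number of peaks, and of no three-peak solution with a nearly standard 125 GeV boson.

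Let $R=\sigma(gg\to\phi)\,{\rm BR}(\phi\to\gamma\gamma)$ at 14 TeV. Following [2], call $\phi$ *visible* if $R\ge10$ fb.

**More-to-gain theorem.** *Adopt the approximations and ranges of Section 3, and let $m_{H^\pm}\ge600$ GeV.*

*(a) In both the $Z_3$ and the general NMSSM, $R(h_3)$ and $R(a_2)$ are below 0.4 fb. Hence at most three states are visible.*

*(b) The general NMSSM attains three. It does so with $m_{h_2}=125$ GeV, with the couplings of $h_2$ to fermions, weak bosons, gluons and photons within 1% of their Standard Model (SM) values, and with the electroweak vacuum a global minimum of the Higgs potential.*

## 3 Parameter Space Solution

### Ranges and approximations

We take

$$\lambda\le0.75,\quad1.6\le\tan\beta\le54,\quad|\mu|\le1\ {\rm TeV},\quad\lambda|\Lambda|\le2.1\ {\rm TeV},\quad0\le s^2\Delta\le(115\ {\rm GeV})^2 .\tag{4}$$

These ranges contain those scanned in [2]. As in that paper, sfermions and gauginos are heavy, and rates are computed for gluon fusion in the narrow-width approximation.

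For a CP-even state with components $(x_u,x_d,x_S)$, the reduced couplings are

$$C_u=x_u/s,\qquad C_d=x_d/c,\qquad C_V=sx_u+cx_d,\qquad C_S=x_S.$$

We also write $x_H=sx_d-cx_u$. For a CP-odd state with doublet and singlet components $(P,P_S)$, the couplings are $C_u=P\cot\beta$, $C_d=P\tan\beta$, $C_V=0$ and $C_S=P_S$. For a state of mass $m$ and total width $\Gamma$ [13],

$$R=L(m)\,|\mathcal A_g|^2\,\frac{\Gamma_0|\mathcal A_\gamma|^2}{\Gamma},\qquad\Gamma_0=\frac{\alpha^2m^3}{512\pi^3v^2}=1.107\times10^{-13}\,\frac{m^3}{{\rm GeV}^2},\tag{5}$$

$$\mathcal A_g=C_uF_t+C_dF_b,\qquad\mathcal A_\gamma=C_VF_W+\tfrac43C_uF_t+C_d\left(\tfrac13F_b+F_\ell\right)+rC_SF_\chi+\mathcal A_{H^\pm}.\tag{6}$$

Here $\ell$ is the tau lepton and $\chi$ is the charged higgsino. We use $m_t=172.5$ GeV and $m_b=4.2$ GeV in the loops. With $\tau=m^2/4m_{\rm loop}^2$, the fermion and $W$ loop functions are

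$$F^{\rm odd}=\frac{2f}{\tau},\qquad F^{\rm even}=\frac2\tau+\left(1-\frac1\tau\right)F^{\rm odd},\qquad F_W=-2-\frac3\tau-3\left(2-\frac1\tau\right)\frac f\tau .\tag{7}$$

For $\tau\le1$, $f=\arcsin^2\sqrt\tau$. For $\tau=\cosh^2y>1$, $f=-(y-i\pi/2)^2$.

The factor $L$ is the SM gluon-fusion cross section divided by the SM value of $|\mathcal A_g|^2$. We use it for both parities. Similarly, we write $\Gamma_{gg}=\gamma_g|\mathcal A_g|^2$ and $\Gamma_{b\bar b}+\Gamma_{\ell\ell}=\gamma_fC_d^2$. Our inputs are rounded from the SM values of [14]:

- At 200 GeV, $L=10$ pb, $\gamma_g=0.65$ MeV and $\gamma_f=3.9$ MeV.
- At 300 GeV, $L=4.0$ pb, $\gamma_g=1.75$ MeV and $\gamma_f=5.5$ MeV.
- For $m\ge590$ GeV, $m^2L\le2.5\times10^5$ pb GeV$^2$, $\Gamma_{t\bar t}\ge0.03\,mC_u^2$ and $\Gamma_{b\bar b}\ge10^{-5}mC_d^2$.
- At 95.4 GeV the SM rate is 110 fb. The SM branching ratios to $gg$, $c\bar c$, $VV^*$ and $\gamma\gamma$ are 0.067, 0.041, 0.005 and 0.0014.

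The cross sections are uncertain by 10–15%. All numbers below are evaluations of closed formulae with these inputs.

### An exactly solvable family

Instead of scanning, we prescribe an eigenvector. Take $\mu>0$, and require a state of mass $m_s$ with no $H_d$ component,

$$h_s=\frac{S-\omega H_u}{\sqrt{1+\omega^2}} .$$

Its three eigenvalue equations are

$$\mathcal M_{uS}=\omega(\mathcal M_{uu}-m_s^2),\qquad\mathcal M_{dS}=\omega\mathcal M_{ud},\qquad\mathcal M_{SS}=m_s^2+\omega^2(\mathcal M_{uu}-m_s^2).\tag{8}$$

Eq. (2) gives $s\mathcal M_{uS}-c\mathcal M_{dS}=2\lambda v\mu(s^2-c^2)$, a form of one of the relations used in [6]. Inserting (8), we obtain

$$\omega=\frac{2\lambda v\mu\,(s^2-c^2)}{s\,(2c^2M^2+m_Z^2+\Delta-m_s^2)},\qquad\Lambda=\frac1s\left(2\mu c-\frac{\omega\mathcal M_{ud}}{\lambda v}\right).\tag{9}$$

Conversely, (9) and the stated value of $\mathcal M_{SS}$ imply all of (8). For a heavy doublet, $\omega$ is small and positive.

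The other two CP-even states lie in the span of $H_d$ and $H_u+\omega S$. The lighter one satisfies

$$m_h^2=m_s^2+(1+\omega^2)\left[\mathcal M_{uu}-m_s^2-\frac{\mathcal M_{ud}^2}{\mathcal M_{dd}-m_h^2}\right],\qquad(x_u,x_d,x_S)\propto\left(1,\ \frac{(1+\omega^2)|\mathcal M_{ud}|}{\mathcal M_{dd}-m_h^2},\ \omega\right).\tag{10}$$

Its tree-level couplings approach the SM values as $M^{-2}$.

A light pseudoscalar of mass $m_a$ follows from

$$\mathcal P_{SS}=m_a^2+\frac{\lambda^2v^2\Lambda_P^2}{M_A^2-m_a^2},\qquad\frac P{P_S}=-\frac{\lambda v\Lambda_P}{M_A^2-m_a^2}.\tag{11}$$

The parameter $\Lambda_P$ does not enter the CP-even matrix.

### Vacuum stability

We shall need $|\Lambda_P|$ of order $M$, which could produce a deeper minimum. To control this, set $\kappa=0$, as in [15], and define

$$Q_S=\mathcal M_{SS}-\lambda^2v^2,\quad Q_P=\mathcal P_{SS}-\lambda^2v^2,\quad\mathcal M_{hS}=\lambda v(2\mu-\Lambda\sin2\beta),\quad\frac1{m_*^2}=\frac1{m_Z^2}+\frac{4s^2}\Delta .$$

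We claim that the electroweak vacuum is a global minimum, including charge-breaking and CP-violating directions, if $\Delta,Q_S,Q_P>0$ and

$$|\Lambda_P|\le M+\sqrt{Q_P},\qquad|\Lambda|\le M,\qquad|\mathcal M_{hS}|\le m_*\sqrt{Q_S}.\tag{12}$$

To prove this, let $\Phi_u$ and $\Phi_d$ be the doublets written with equal hypercharge, and put $S=\langle S\rangle+(\sigma+i\eta)/\sqrt2$. Define

$$U=|\Phi_u|^2-s^2v^2,\quad D=|\Phi_d|^2-c^2v^2,\quad X+iY=\Phi_d^\dagger\Phi_u-scv^2,\quad t=U+D,\quad\rho=v^2+t .$$

Let $\Phi_1=s\Phi_u+c\Phi_d$, $\Phi_2=s\Phi_d-c\Phi_u$, $n=|\Phi_2|^2$ and $p={\rm Re}\,\Phi_1^\dagger\Phi_2$. Stationarity makes the terms linear in $U,D,X$ proportional to $c^2U+s^2D-2scX=n$. The potential is therefore exactly

$$\begin{aligned}V-V_0={}&M^2n+\lambda^2(X^2+Y^2)+\frac{m_Z^2}{4v^2}(U-D)^2+\delta U^2+\frac{g^2}2\left(|\Phi_u|^2|\Phi_d|^2-|\Phi_d^\dagger\Phi_u|^2\right)\\&+\sqrt2\lambda\sigma(\mu t-\Lambda X)+\sqrt2\lambda\Lambda_P\eta Y+\tfrac12(Q_S+\lambda^2\rho)\sigma^2+\tfrac12(Q_P+\lambda^2\rho)\eta^2 .\end{aligned}$$

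The rotation to $\Phi_{1,2}$ gives $X=sct-n\sin2\beta-p\cos2\beta$ and $Y=-{\rm Im}\,\Phi_1^\dagger\Phi_2$.

We apply the Cauchy–Schwarz inequality twice. First, $p^2+Y^2\le n(\rho-n)$, so $n\ge(n^2+p^2+Y^2)/\rho$. Second, since $t=2U-(U-D)$,

$$\frac{m_Z^2}{4v^2}(U-D)^2+\delta U^2\ge\frac{m_*^2}{4v^2}t^2 .$$

Now drop $\lambda^2X^2$ and the non-negative $g^2$ term, and put $w=\sqrt{n^2+p^2}$. For $\rho>0$,

$$\begin{aligned}V-V_0\ge{}&\left[\left(\frac{M^2}\rho+\lambda^2\right)Y^2+\sqrt2\lambda\Lambda_P\eta Y+\tfrac12(Q_P+\lambda^2\rho)\eta^2\right]\\&+\left[\frac{M^2}\rho w^2-\sqrt2\lambda|\Lambda\sigma|w+\tfrac12\lambda^2\rho\sigma^2\right]+\left[\frac{m_*^2}{4v^2}t^2+\frac{\mathcal M_{hS}}{\sqrt2v}\sigma t+\tfrac12Q_S\sigma^2\right].\end{aligned}$$

The first bracket is non-negative if $\Lambda_P^2\le(1+M^2/\lambda^2\rho)(Q_P+\lambda^2\rho)$. The minimum of the right-hand side over $\rho$ is $(M+\sqrt{Q_P})^2$, which gives the first condition in (12). The other two conditions are the discriminant conditions for the other two brackets. The case $\rho=0$ follows by continuity.

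## 4 Spectra and Inclusive Event Rates

### There is no fourth signal

We first prove part (a). The largest eigenvalue of a symmetric matrix is at least its expectation value in any unit vector. Thus $m_{a_2}\ge M_A\ge M$, and the vector $(-c,s,0)$ gives

$$m_{h_3}^2\ge M_A^2+(m_Z^2-\lambda^2v^2)\sin^22\beta+c^2\Delta\ge M^2 .$$

Since $M>590$ GeV, it suffices to bound $R$ for every state with $m\ge590$ GeV.

The vector $(s,c,0)$ gives the standard sum rule

$$\sum_im_{h_i}^2C_{V,i}^2=m_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta+s^2\Delta\le(170\ {\rm GeV})^2 .$$

Any state with $m\ge590$ GeV therefore has $|C_V|\le0.29$.

Next we bound the loop functions. Above threshold, $|f|/\sqrt\tau=(y^2+\pi^2/4)/\cosh y$. This decreases with $y$, because $\tanh y\ge y/(1+y^2/3)$. Eq. (7) then gives, for both parities and all $m\ge590$ GeV,

$$|F_t|\le2.6,\qquad|F_W|\le5.1,\qquad|F_b|\le0.012,\qquad|F_\ell|\le0.003 .$$

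The higgsino mass is arbitrary, so this loop needs a bound valid for all $\tau$. The function $\sqrt\tau|F^{\rm odd}|$ peaks at threshold, where it equals $\pi^2/2$. For $\tau\le1$ we have $F^{\rm even}\le2$. For $\tau>1$, eq. (7) gives

$$\sqrt\tau\,|F^{\rm even}|\le\frac2{\sqrt\tau}+\left(1-\frac1\tau\right)\frac{\pi^2}2\le\frac{\pi^2}2+\frac2{\pi^2}<5.14 .$$

Hence $|rF_\chi|=(2\lambda v/m)\sqrt\tau\,|F_\chi|\le2.3$.

The charged Higgs loop contributes only for CP-even states. It equals $vF_0\,(\partial m_{H^\pm}^2/\partial\phi)/(\sqrt2m_{H^\pm}^2)$, where the scalar loop function obeys $|F_0|\le1.5$ [13]. The singlet derivative is $\lambda(2\mu+\Lambda\sin2\beta)/\sqrt2$, which is at most 2.4 TeV in modulus by (4). The doublet derivative comes from the quartic couplings and is below 300 GeV. Thus $|\mathcal A_{H^\pm}|\le1.25|x_S|+0.2$.

We insert $C_u=C_V-x_H\cot\beta$ and $C_d=C_V+x_H\tan\beta$ in (6), and use $x_H^2+x_S^2\le1$. This gives

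$$|\mathcal A_\gamma|\le0.29\,(5.1+3.5)+\sqrt{(2.17+0.4)^2+(2.3+1.25)^2}+0.2<7.1 .$$

The same bound covers CP-odd states.

Finally, a state that couples to quarks also decays to them. By Cauchy–Schwarz,

$$\frac{|\mathcal A_g|^2}\Gamma\le\frac{|C_uF_t+C_dF_b|^2}{m\,(0.03\,C_u^2+10^{-5}C_d^2)}\le\frac1m\left(\frac{2.6^2}{0.03}+\frac{0.012^2}{10^{-5}}\right)\le\frac{240}m .$$

Combining these bounds in (5),

$$R\le(2.5\times10^8\ {\rm fb})(1.107\times10^{-13})(240)(7.1)^2<0.4\ {\rm fb}.\tag{13}$$

This proves (a), with a margin of a factor 25. For a CP-odd state of mass at least 590 GeV, the argument needs no assumption on $m_{H^\pm}$. So the CP-odd signals reported in [2] cannot reach 10 fb at the upper end of the quoted mass range, about 600 GeV.

### The two singlet signals

Take $m_s=95.4$ GeV in the family (9). Then $C_d=0$, $C_V=s^2C_u$ and $|C_u|=\omega/(s\sqrt{1+\omega^2})$. The photon amplitude is

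$$\mathcal A_\gamma(h_s)=\frac{rF_\chi+\omega\,(7.63\,s-1.81/s)}{\sqrt{1+\omega^2}} .\tag{14}$$

We have dropped the charged Higgs loop, which adds at most 2% at the points below. Because $\omega>0$, the mixing that removes the bottom coupling also makes the $W$ and higgsino loops interfere constructively.

Let $C_\gamma=|\mathcal A_\gamma|/5.9$, where 5.9 is the modulus of the SM amplitude. We set the reduced gluon coupling equal to $C_u$. This underestimates the rate, since the SM bottom loop interferes destructively with the top loop. At $\tan\beta=1.6$ the signal strength is

$$\hat\mu_s=\frac{C_u^2C_\gamma^2}{(0.067+0.041+0.005s^4)C_u^2+0.0014\,C_\gamma^2}=\frac{C_\gamma^2}{0.111+0.0014\,C_\gamma^2/C_u^2}.\tag{15}$$

The mixing cancels between production and total width until $|C_u|$ falls to about $0.1\,C_\gamma$. Meanwhile the higgsino loop keeps $C_\gamma$ finite.

The pseudoscalar behaves in the same way. Put $G=F_t\cot\beta+F_b\tan\beta$ and $\Gamma_{\gamma\gamma}=\Gamma_0|\mathcal A_\gamma|^2$. Below the top, neutralino and chargino thresholds,

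$$R(a_1)=\frac{L\,P^2|G|^2\,\Gamma_{\gamma\gamma}}{P^2\Gamma_D+(1+\zeta)\Gamma_{\gamma\gamma}},\qquad\Gamma_D=\gamma_f\tan^2\beta+\gamma_g|G|^2+\sum_{i=1,2}\frac{x_{H,i}^2\,k_i^3}{4\pi v^2}+0.1\ {\rm MeV}.\tag{16}$$

The sum describes $a_1\to Zh_i$ with decay momentum $k_i$, when this is open. The last term allows for charm. Off-shell top decays are neglected.

The decay $a_1\to Zh_s$ could easily overwhelm the signal. In our family it is suppressed by $x_H^2\simeq c^2\omega^2$, which is why both singlets can be visible together. Choosing $\Lambda_P<0$ makes the top and higgsino loops add, by (6) and (11).

The ratio $\zeta$ accounts for the loop-induced $WW$, $ZZ$ and $Z\gamma$ widths. For a degenerate higgsino doublet, each amplitude is a scalar triangle integral. With Feynman parameters $z_1+z_2+z_3=1$, its denominator is

$$d=d_0-\frac{z_3(z_1m_1^2+z_2m_2^2)}{\mu^2},\qquad d_0=1-\frac{z_1z_2m_a^2}{\mu^2}.$$

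For $m_a\le2\mu$ we have $d_0\ge1-(1-z_3)^2\ge2z_3(1-z_3)$. Hence $d\ge(1-m_V^2/2\mu^2)d_0$, where $m_V$ is the larger vector mass.

The coupling ratios to the $\gamma\gamma$ width follow from the higgsino charges. With $g_Z^2=g^2+g'^2$ and $e^2=4\pi\alpha$, they are

$$\frac{g^4}{2e^4}=10.8,\qquad\frac{g_Z^4(c_W^4+s_W^4)^2}{4e^4}=3.7,\qquad\frac{g_Z^2(c_W^2-s_W^2)^2}{2e^2}=0.87 .$$

Including phase space, we obtain

$$\zeta\le\frac{10.8\,(1-4m_W^2/m_a^2)^{3/2}}{(1-m_W^2/2\mu^2)^2}+\frac{3.7\,(1-4m_Z^2/m_a^2)^{3/2}+0.87\,(1-m_Z^2/m_a^2)^3}{(1-m_Z^2/2\mu^2)^2}.\tag{17}$$

We use this upper value in (16) and apply it to the full photon amplitude. This neglects singlino mixing in the loop, and the different weak charges of the top quark, which supplies 7–15% of that amplitude below.

We must also check that $a_1$ cannot decay to neutralinos. Their mass eigenvalues $x$ solve

$$\mu'-x+\frac{\lambda^2v^2(1+\sin2\beta)}{2(\mu+x)}-\frac{\lambda^2v^2(1-\sin2\beta)}{2(\mu-x)}=0 .$$

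If $\mu'>\mu$ and $|x|<\mu$, the last fraction must exceed $\mu'-\mu$. Every eigenvalue therefore obeys

$$|x|\ge\mu-\frac{\lambda^2v^2(1-\sin2\beta)}{2(\mu'-\mu)} .\tag{18}$$

### Two configurations

We fix

$$\kappa=0,\quad\lambda v=95\ {\rm GeV}\ (\lambda=0.546),\quad\tan\beta=1.6,\quad M=900\ {\rm GeV},\quad\Delta=9400\ {\rm GeV}^2 .$$

Then $m_{H^\pm}=904$ GeV, $m_*^2=2346$ GeV$^2$ and

$$(\mathcal M_{uu},\mathcal M_{dd},\mathcal M_{ud})=(245442,\ 591298,\ -363726)\ {\rm GeV}^2 .$$

We consider two points:

1. $\mu=105$ GeV, $m_a=200$ GeV, $\Lambda_P=-1100$ GeV.
2. $\mu=210$ GeV, $m_a=300$ GeV, $\Lambda_P=-600$ GeV.

Table 1 lists their properties, with the intermediate quantities needed to check each rate.

| Quantity | Point 1 | Point 2 |
|---|---|---|
| $\omega$ | 0.0222 | 0.0445 |
| $\Lambda,\ A_\lambda,\ \mu'$ (GeV) | 232, −434, 666 | 463, −68, 532 |
| $m_{h_2},\ m_{h_3},\ m_{a_2}$ (GeV) | 125.0, 906, 913 | 125.1, 906, 907 |
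| Neutralino mass bound (18) (GeV) | 104 | 208 |
| $\mathcal M_{hS},\ m_*\sqrt{Q_S}$ (GeV$^2$) | 170, 673 | 340, 1129 |
| $M+\sqrt{Q_P}$ (GeV) | 1112 | 1192 |
| $h_2$: $C_V,\ C_u,\ C_d$ | 0.9998, 0.997, 1.008 | 0.9993, 0.996, 1.009 |
| $h_2$: reduced $gg$, $\gamma\gamma$ couplings | 0.996, 0.997 | 0.995, 0.997 |
| $h_1$: $C_V^2$ | $3.6\times10^{-4}$ | $1.4\times10^{-3}$ |
| $h_1$: $rF_\chi,\ C_\gamma,\ \hat\mu_s$ | 1.27, 0.232, 0.24 | 0.611, 0.136, 0.15 |
| $a_1$: $P,\ \lvert G\rvert^2$ | 0.133, 1.83 | 0.078, 3.23 |
| $a_1$: $rF_\chi,\ \lvert\mathcal A_\gamma\rvert$ | 3.17, 3.39 | 1.12, 1.31 |
| $a_1$: $\Gamma_{\gamma\gamma}$ (keV), $\Gamma_D$ (MeV), $\zeta$ | 10.2, 11.3, 6.3 | 5.11, 22.3, 10.6 |
| **$R(h_1),\ R(h_2),\ R(a_1)$ (fb)** | **27, 120, 12** | **17, 120, 2.1** |

*Table 1: Spectra, stability conditions, couplings and di-photon rates at the two points. At both, $h_1=h_s$ has mass 95.4 GeV.*

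Both points satisfy (12). At both, $a_1$ lies below the neutralino and chargino pair thresholds, and the three peaks are well separated. Point 1 has three visible states and meets all the conditions of part (b), which completes the proof.

Point 1 also respects the LEP chargino bound, and its $h_1$ couples far too weakly to the $Z$ to have been seen there. It shows that neither percent-level Higgs coupling measurements nor a 900 GeV second doublet can rule out three peaks of 10 fb. It is not a viable model today, because its higgsinos fall within the LHC soft-lepton exclusions if $R$-parity is conserved. These exclusions reach 193–205 GeV [16].

At point 2 the higgsinos lie above those limits, and the 95.4 GeV signal is about one standard deviation below the central value of the observed excess. The squared $ZZ$ coupling of $h_1$ is almost a hundred times smaller than in the central solution of [8], so the LEP excess is not explained. Lowering $\Lambda_P$ from 0 to $-1150$ GeV raises $R(a_1)$ continuously from 0 to 3.2 fb. This preserves (12) and leaves the CP-even masses and couplings unchanged. The third peak can thus be placed at any level in this range permitted by the high-mass di-photon search [17].

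The configuration needs one adjustment. Keeping $|C_d|\lesssim0.3|C_u|$ for $h_1$ fixes $\Lambda$ to a few parts in a thousand, so a random scan would rarely find it. Higher-order corrections will shift the required parameter values.

The $Z_3$-breaking terms are essential to these points. Without them one has the known relation $M_A^2\sin2\beta=2\mu(\Lambda-\kappa\mu/\lambda)$ [1], which would require $\kappa\simeq-3.3$ already at point 2.

## 5 Conclusion

For a charged Higgs mass above 600 GeV, the maximal number of NMSSM di-photon signals of at least 10 fb is exactly three. The upper bound holds for arbitrary mixing and covers the $Z_3$ model studied in [2]. The general model attains it in a closed-form family of solutions, with a 125 GeV boson that is standard to 1% and a stable Higgs vacuum. In this family both extra rates are nearly independent of the small mixing angles, so di-photon searches test a region that Higgs coupling measurements hardly constrain.

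Three limitations remain. We have not decided whether the $Z_3$ model attains three signals with a heavy charged Higgs boson. The stability proof applies to the tree-level Higgs potential with the leading top–stop term. Finally, in our example that avoids the higgsino limits, the third peak is only 2–3 fb. We have made no global fit or detector-level study of that point, and these would be needed to establish its discovery prospects at the High-Luminosity LHC.
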